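\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ind}{{\rm ind}}
\newcommand{\La}{\Lambda}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\qed}{\hfill $\Box$}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{Katok's number of closed geodesics\\ on bumpy Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider a bumpy Finsler metric with finitely many closed geodesics on a
sphere or projective space of dimension $n$. We show that a signed count of
these geodesics differs from the number in Katok's examples by at most the
excess in any single Morse inequality of degree at least $n$. Consequently
the sharp lower bound conjectured by Anosov holds for a bumpy metric if one
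non-negative integer of the parity of $n$ fails to be an index. It also
holds if all average indices are at least one. No curvature assumption is
needed.
\medskip

\noindent
2020 MSC classification: {\sc 53C22; 53C60; 58E10}
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A Finsler metric is {\em bumpy} if none of its closed geodesics is
degenerate. Suppose that a compact simply-connected manifold $M$ of dimension
$n\ge2$ carries a bumpy metric with finitely many geometrically distinct
closed geodesics. Then its rational cohomology is a truncated polynomial
algebra $T_{d,m+1}(x)=\q[x]/(x^{m+1})$ with $\deg x=d$ and $n=dm$, cf.\
\cite{VS} and \cite[Sec.~4]{Ra2}. Put
$$
\kappa=\kappa(M):=
\begin{cases}
n+1 & d \text{ odd},\\
d\,m(m+1)/2 & d \text{ even}.
\end{cases}
$$
This is the number of closed geodesics of the Katok metrics on the compact
rank one symmetric spaces \cite{Ka,Zi}. It equals $2\lfloor (n+1)/2\rfloor$
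for $S^n$, $m(m+1)$ for $\mathbb{C}P^m$, $2m(m+1)$ for $\mathbb{H}P^m$ and
$24$ for the Cayley plane. Throughout, closed geodesics with opposite
orientations count as distinct. The conjecture going back to Anosov \cite{An}
states that no Finsler metric on $S^n$ has fewer than $\kappa$ closed
geodesics, and the same is expected for the projective spaces.

Bangert and Long \cite{BL} proved the conjecture for $S^2$. In higher
dimensions Rademacher \cite{Ra2} gave lower bounds for positively curved
metrics. For bumpy metrics his bound is proportional to a lower bound for the
{\em average indices} $\alpha_c=\lim_{k\to\infty}\ind(c^k)/k$. He pointed out
that for $\mathbb{C}P^m$ it falls short of Katok's number. For later work on
pinched metrics which need not be bumpy see \cite{DX,DD}.

For bumpy metrics the sharp bound $\kappa$ is known when small indices are
excluded. Wang \cite{Wa} obtained it on spheres under Rademacher's pinching
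condition. Duan, Long and Wang \cite{DLW} obtained it if all indices are
positive ($d$ even) resp.\ at least two ($d$ odd). Ginzburg, G\"urel and
Macarini \cite{GGM} proved corresponding results for Reeb flows. On
odd-dimensional spheres with positive indices Duan and Xie recently found
$(n+5)/2$ closed geodesics, see the account in \cite{LQ}. Related recent
results on Reeb flows under index or mean index conditions appear in
\cite{AM2,FZ,Li}.

We show that small indices play no distinguished role. It is enough to
control a single degree, which can be chosen freely.

\begin{thm}
\label{thm:main}
Let $M$ be a compact simply-connected manifold of dimension $n\ge2$ with
$H^*(M;\q)=T_{d,m+1}(x)$. A bumpy Finsler metric on $M$ has at least
$\kappa(M)$ geometrically distinct closed geodesics in each of the following
cases:
\begin{itemize}
\item[(a)] Some integer $j\ge0$ with $j\equiv n \pmod 2$ is not the index of
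a closed geodesic.
\item[(b)] For some integer $j\ge1$ with $j\equiv n\pmod 2$, no prime closed
geodesic has two iterates of index $j$.
\item[(c)] Every prime closed geodesic $c$ with $\ind(c)\equiv n\pmod 2$
satisfies $\alpha_c\ge1$.
\end{itemize}
\end{thm}

The counts of \cite{Wa,DLW} are contained in the cases $j=0$ and $j=1$ of
part (a). The threshold in part (c) does not depend on the dimension, whereas
Rademacher's pinching condition forces $\alpha_c>n-1$. In terms of curvature
and length we obtain:

\begin{cor}
\label{cor:curvature}
Let $M$ be as in Theorem~\ref{thm:main} and let $\delta>0$. A bumpy Finsler
metric on $M$ has at least $\kappa(M)$ geometrically distinct closed
geodesics in each of the following cases:
\begin{itemize}
\item[(a)] The Ricci curvature is at least $(n-1)\delta$, and no closed
geodesic is shorter than $\pi/\sqrt\delta$.
\item[(b)] The flag curvature is at least $\delta$, and no closed geodesic is
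shorter than $\pi/((n-1)\sqrt\delta)$.
\end{itemize}
\end{cor}

These results follow from an inequality which needs no assumption on the
indices. We divide the prime closed geodesics $c$ into three types:
\begin{itemize}
\item[] {\em type $+$}: all $\ind(c^k)$, $k\ge1$, have the parity of $n-1$;
\item[] {\em type $-$}: all $\ind(c^k)$, $k\ge1$, have the parity of $n$;
\item[] {\em type $0$}: both parities occur.
\end{itemize}
Let $r_+,r_-,r_0$ be the numbers of geometrically distinct closed geodesics
of these types. An iterate $c^k$ of a prime closed geodesic is {\em good} if
$\ind(c^k)\equiv\ind(c)\pmod2$. Let $v_j$ be the number of good iterates of
index $j$, counted up to the choice of the initial point. With the free loop
space $\La M$ and its subspace $\La^0M$ of point curves put
$$
\beta_j:=\dim H_j\left(\La M/S^1,\La^0M/S^1;\q\right).
$$
The Morse inequalities give $v_j\ge\beta_j$.

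\begin{thm}
\label{thm:inequality}
Let $M$ be a compact simply-connected manifold of dimension $n\ge2$ with a
bumpy Finsler metric having finitely many geometrically distinct closed
geodesics. Then for every $j\ge n$:
$$
\left|\,r_+-r_--\kappa(M)\,\right|\;\le\; v_j-\beta_j\,.
$$
\end{thm}

\begin{rem}\rm
\label{rem:intro}
Let $r=r_++r_-+r_0$ be finite.
\begin{itemize}
\item[(a)] If $v_j=\beta_j$ for a single $j\ge n$, of either parity, then
$r_+=\kappa+r_-$.
\item[(b)] In case (a) of Theorem~\ref{thm:main} the proof gives
$r_+\ge\kappa$. For even $n$ these $\kappa$ closed geodesics are
non-hyperbolic, since a hyperbolic $c$ has $\ind(c^2)=2\,\ind(c)$. Moreover
$r=\kappa$ holds in this case if and only if all indices have the parity of
$n-1$. The ``if'' part is due to Abreu and Macarini \cite{AM1}.
\item[(c)] If all average indices are at least $\alpha\in(0,1]$, the proof
gives $r\ge\kappa\,\alpha/(2-\alpha)$. So any fixed positive lower bound for
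the average indices forces a fixed fraction of Katok's number in all
dimensions.
\end{itemize}
\end{rem}

The argument also applies to spherical space forms. Here Liu and Qi \cite{LQ}
obtained $(n+5)/2$ closed geodesics in odd dimension $n$, assuming positive
indices. For a prime closed geodesic $c$ let $\hat c$ denote its first
contractible iterate.

\begin{thm}
\label{thm:quotient}
Let $M$ be a manifold of dimension $n\ge2$ whose universal covering is a
compact rational homology sphere. Suppose that the contractible closed
geodesics of a bumpy Finsler metric on $M$ satisfy one of the conditions
(a), (b), (c) of Theorem~\ref{thm:main}, with the geodesics $\hat c$ in the
role of the prime ones. Then $M$ carries at least $2\lfloor(n+1)/2\rfloor$
geometrically distinct closed geodesics.
\end{thm}

We do not settle Anosov's conjecture in full, even for bumpy metrics. The
remaining bumpy metrics have a closed geodesic of average index less than
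one, and {\em every} positive integer of the parity of $n$ is the index of
two iterates of one prime closed geodesic. In Section~\ref{sec:example} we
show that the rational Morse inequalities and Bott's formula alone cannot
exclude such metrics. For every odd $n\ge7$ they admit a formal solution with
six index sequences, and this solution gives equality in
Theorem~\ref{thm:inequality}.

As in \cite{Wa,DLW,GGM}, the proof compares alternating sums of Morse and
Betti numbers near a common index jump $N$ in the sense of Long and Zhu
\cite{LZ}. In those papers the sums are cut off next to $N$, which is why
small indices have to be excluded. We cut them off at the two degrees $N-j$
and $N+j$ and add the results. By symmetry the individual indices then drop
out, and each closed geodesic leaves only a term determined by its type.

\section{Morse relations and index sequences}
\label{sec:critical}

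In this section and the next two, $M$ is compact and simply-connected and the
metric is bumpy. We assume that there are finitely many prime closed
geodesics $c$, up to the choice of the initial point. Apart from the
computation in Lemma~\ref{lem:betti}, the material of this section is known.

By Bott \cite{Bo} there is a function
$I_c:\{z\in\mathbb{C};\,|z|=1\}\to\z^{\ge0}$ with $I_c(\bar z)=I_c(z)$ and
$$
\ind(c^k)=\sum_{z^k=1}I_c(z)\,.
$$
It is locally constant away from the eigenvalues of the linearized Poincar\'e
map, and its mean value is $\alpha_c$. In particular the parity of
$\ind(c^k)$ depends only on the parity of $k$. So all iterates of a geodesic
of type $\pm$ are good, and for type $0$ exactly the odd iterates are good.
We put
$$
\sigma_c:=(-1)^{\ind(c)-n+1},\qquad
\gamma_c:=\begin{cases}1& c\text{ of type }\pm,\\
1/2& c\text{ of type }0.\end{cases}
$$

Since the metric is bumpy, no eigenvalue is a root of unity. Away from its
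jumps $I_c$ is therefore a constant plus an integral combination of
characteristic functions of arcs $|\arg z|<2\pi\theta_{c,l}$, with irrational
$\theta_{c,l}\in(0,1/2)$. Such an arc contains
$2\lfloor k\theta_{c,l}\rfloor+1$ of the $k$-th roots of unity. Writing
$\{x\}=x-\lfloor x\rfloor$ we get integers $s_{c,l}$ with
\begin{equation}
\label{eq:bott}
\ind(c^k)=k\alpha_c+\sum_l s_{c,l}\left(1-2\{k\theta_{c,l}\}\right).
\end{equation}
We also use the estimate \cite[(1.4)]{Ra1}
\begin{equation}
\label{eq:estimate}
\left|\ind(c^k)-k\alpha_c\right|\le n-1\,.
\end{equation}

The rational critical group of $c^k$ in $\La M/S^1$ vanishes unless $c^k$ is
good. For good $c^k$ it is one-dimensional and lies in degree $\ind(c^k)$,
cf.\ \cite[Prop.~2.2]{Ra1} and \cite[Sec.~2]{Ra2}.

\begin{lem}
\label{lem:morse}
All average indices are positive, and the sequence $(v_i)$ is bounded. There
are integers $q_i\ge0$, with $q_{-1}=0$, such that for all $i\ge0$
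\begin{equation}
\label{eq:morse}
v_i-\beta_i=q_i+q_{i-1}\,.
\end{equation}
\end{lem}
{\sc Proof.} If $\alpha_c=0$, then $I_c$ vanishes at all roots of unity, so
all iterates of $c$ are good and have index $0$. Hence only geodesics of
positive average index contribute to $v_1$, and $v_1$ is finite by
(\ref{eq:estimate}).

Suppose that some $c$ has $\alpha_c=0$. Above the last critical level of
index one, the groups $H_0$ of the sublevel sets relative to the point curves
map injectively into each other. Their dimension increases at every iterate
of $c$. This contradicts $\beta_0=0$, which holds because $\La M$ is
connected.

Now (\ref{eq:estimate}) shows that $(v_i)$ is bounded, and (\ref{eq:morse})
is the usual form of the Morse relations. \qed

\medskip
The Betti numbers were computed in \cite[Sec.~2]{Ra1}. Put
$$
\begin{array}{lll}
A=\{n-1\}, & D=n-1 & \text{for odd } d,\\
A=\{d-1,\,2d-1,\ldots,\,md-1\},\quad & D=d(m+1)-2\quad & \text{for even } d.
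\end{array}
$$
In both cases $D$ is even, and
\begin{equation}
\label{eq:poincare}
\sum_{i\ge0}\beta_it^i=
\sum_{a\in A}\left(\frac{t^a}{1-t^2}+\frac{t^{a+D}}{1-t^D}\right).
\end{equation}
In particular $\beta_i=0$ for $i\equiv n\pmod2$. The mean value of the
sequence $(\beta_i)$ is $B:=\#A\cdot(1/2+1/D)$. The $q_i$ are bounded, so
averaging the alternating sums of (\ref{eq:morse}) gives Rademacher's
identity \cite[Thm.~3]{Ra1}:
\begin{equation}
\label{eq:resonance}
\sum_c\frac{\sigma_c\gamma_c}{\alpha_c}=B\,.
\end{equation}

For an integer $j\ge1$ we define a weight $w_j$ on $\z$ by
$$
w_j(i)=\begin{cases}
2 & i<-j,\\
3/2 & i=-j,\\
1 & |i|<j,\\
1/2 & i=j,\\
0 & i>j.
\end{cases}
$$
It satisfies
\begin{equation}
\label{eq:weight}
w_j(i)+w_j(-i)=2\,.
\end{equation}

\begin{lem}
\label{lem:betti}
Let $j\ge n$ and let $N\ge j+n$ be a multiple of $D$. Then
$\beta_{N-j}=\beta_{N+j}=\beta_j$ and
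$$
\sum_{i\ge0}w_j(i-N)\,\beta_i=2NB-\kappa\,.
$$
\end{lem}
{\sc Proof.} For $i\in\z$ let
$$
\bar\beta_i:=\#\{a\in A;\ i\equiv a \bmod 2\}
+\#\{a\in A;\ i\equiv a\bmod D\}\,.
$$
This sequence has period $D$ and mean value $B$. It is even, because
$-A\equiv A\pmod D$. All elements of $A$ are less than $n$, so
(\ref{eq:poincare}) gives $\beta_i=\bar\beta_i$ for $i\ge n$. This proves the
first claim.

Write $\sum'$ for a sum over $i\ge0$ in which the term $i=0$ has the factor
$1/2$. From $\bar\beta_{N+i}=\bar\beta_{N-i}$ and (\ref{eq:weight}) we obtain
$$
{\sum}'\,w_j(i-N)\,\bar\beta_i
=\bar\beta_0+2\sum_{0<i<N}\bar\beta_i+\bar\beta_N=2NB\,.
$$
We have $\beta_0=0$, and $w_j(i-N)=2$ for $i<n$. So it remains to show that
$2\sum'(\bar\beta_i-\beta_i)=\kappa$.

Fix $a\in A$. The first fraction in (\ref{eq:poincare}) omits the degrees
$0\le i<a$ with $i\equiv a\pmod2$. They contribute $a-1$ to
$2\sum'(\bar\beta_i-\beta_i)$. The second fraction omits $i=a$, which
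contributes $2$. For odd $d$ it also omits $i=0$, which contributes $1$.
Hence the total is $(n-2)+3=n+1$ for odd $d$. For even $d$ it is
$\sum_{a\in A}(a+1)=d\,m(m+1)/2$. \qed

\medskip
The next lemma is the non-degenerate case of the common index jump theorem of
\cite{LZ}, in the form given to it in \cite{DLW}. We include the short proof.

\begin{lem}
\label{lem:jump}
Let $j\ge0$, and let $K$ be an integer with $K\alpha_c>j+n$ for all $c$.
There are arbitrarily large multiples $N$ of $D$ and even integers $m_c>K$
such that for all $c$:
\begin{itemize}
\item[(a)] $\ind(c^{m_c\pm k})=N\pm\ind(c^k)$ for $1\le k\le K$.
\item[(b)] $|\ind(c^{m_c})-N|\le n-1$.
\item[(c)] If $k>K$, then $\ind(c^k)>j$ and $\ind(c^{m_c+k})>N+j$. If
$K<k<m_c$, then $\ind(c^{m_c-k})<N-j$.
\end{itemize}
In addition we can achieve
\begin{equation}
\label{eq:sum}
\sum_c2\sigma_c\gamma_cm_c=2NB\,.
\end{equation}
\end{lem}
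{\sc Proof.} By Dirichlet's approximation theorem there is a sequence of
multiples $N\to\infty$ of $D$ along which the distances from $\z$ of the
finitely many numbers $N/(2\alpha_c)$ and $N\theta_{c,l}/\alpha_c$ tend to
zero. Let $m_c$ be the even integer nearest to $N/\alpha_c$. Then
$m_c\alpha_c-N\to0$, and the distance of $m_c\theta_{c,l}$ from $\z$ tends to
zero.

For $1\le k\le K$ the number $k\theta_{c,l}$ is not an integer. Therefore
$$
1-2\{(m_c\pm k)\theta_{c,l}\}\longrightarrow
\pm\left(1-2\{k\theta_{c,l}\}\right).
$$
By (\ref{eq:bott}) the difference of the two sides of (a) tends to zero. By
(\ref{eq:resonance}) the same is true for (\ref{eq:sum}). These differences
are integers, so they vanish for large $N$ in the sequence. Parts (b) and (c)
follow from (\ref{eq:estimate}) once $|m_c\alpha_c-N|<1$. \qed

\section{Proof of Theorem~\ref{thm:inequality}}

Fix $j\ge n$ and write $w=w_j$. Choose $K$, $N\ge j+n$ and the $m_c$ as in
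Lemma~\ref{lem:jump}. Since $m_c$ is even, the iterates $c^{m_c-k}$,
$c^{m_c+k}$ and $c^k$ with $1\le k<m_c$ are either all good or all not good.
We evaluate
$$
S:=\sum_{i\ge0}(-1)^{i-n+1}\,w(i-N)\,(v_i-\beta_i)
$$
in two ways.

First we sum over the closed geodesics. All good iterates of $c$ carry the
sign $\sigma_c$, so
$$
\sum_{i\ge0}(-1)^{i-n+1}w(i-N)\,v_i=\sum_c\sigma_cW_c\,,\qquad
W_c:=\sum_{c^k\ {\rm good}}w\left(\ind(c^k)-N\right).
$$
For $1\le k<m_c$ the weights of $c^{m_c-k}$ and $c^{m_c+k}$ add up to $2$.
For $k\le K$ this follows from Lemma~\ref{lem:jump}(a) and
(\ref{eq:weight}), and for $k>K$ from Lemma~\ref{lem:jump}(c). By the same
part (c), the iterates of order at least $2m_c$ have weight $0$. The
remaining iterate $c^{m_c}$ has weight $1$ by Lemma~\ref{lem:jump}(b),
because $j\ge n$. It is good exactly if $c$ is of type $\pm$. Hence
$$
W_c=\begin{cases}
2(m_c-1)+1=2\gamma_cm_c-1 & c\text{ of type }\pm,\\
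2\cdot (m_c/2)=2\gamma_cm_c & c\text{ of type }0.
\end{cases}
$$
With (\ref{eq:sum}) we get $\sum_c\sigma_cW_c=2NB-(r_+-r_-)$. The Betti
numbers vanish unless $(-1)^{i-n+1}=1$, so Lemma~\ref{lem:betti} yields
\begin{equation}
\label{eq:S}
S=\kappa-(r_+-r_-)\,.
\end{equation}

Now we use the Morse relations. By (\ref{eq:morse}),
$$
\Big|\sum_{i\le p}(-1)^i(v_i-\beta_i)\Big|=q_p
$$
for every $p\ge0$. The function $i\mapsto 2w(i-N)$ is the sum of the
characteristic functions of the four sets $\{i\le p\}$ with
$p=N-j-1,\ N-j,\ N+j-1,\ N+j$. Therefore
\begin{eqnarray*}
2\,|S|&\le& q_{N-j-1}+q_{N-j}+q_{N+j-1}+q_{N+j}\\
&=&(v_{N-j}-\beta_{N-j})+(v_{N+j}-\beta_{N+j})\,.
\end{eqnarray*}
By Lemma~\ref{lem:jump} and $j\ge n$, the iterates of index $N\pm j$ are
exactly the $c^{m_c\pm k}$ with $\ind(c^k)=j$. Thus $v_{N\pm j}=v_j$.
Lemma~\ref{lem:betti} gives $\beta_{N\pm j}=\beta_j$. So
$|S|\le v_j-\beta_j$, and the theorem follows from (\ref{eq:S}). \qed

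\section{Existence results}
\label{sec:existence}

{\sc Proof of Theorem~\ref{thm:main}:}
We may assume that $r=r_++r_-+r_0$ is finite. For $i\equiv n\pmod2$ we have
$\beta_i=0$. For all such $i\ge n$, Theorem~\ref{thm:inequality} gives
\begin{equation}
\label{eq:count}
r_+\ge\kappa+r_--v_i\,,\qquad\text{hence}\qquad
r\ge\kappa+(2r_-+r_0)-v_i\,.
\end{equation}
It suffices to find one such $i$ with $v_i\le2r_-+r_0$. Only geodesics $c$
with $\ind(c)\equiv n\pmod2$ contribute to $v_i$, and they are of type $-$ or
$0$.

In cases (a) and (b) we apply Lemma~\ref{lem:jump} with the given $j$ and
with $N\ge n$, and we put $i=N+j$. An iterate of index $i$ has one of the
following forms:
\begin{itemize}
\item $c^{m_c+k}$ with $\ind(c^k)=j$;
\item $c^{m_c-k}$ with $\ind(c^k)=j=0$;
\item $c^{m_c}$.
\end{itemize}
A good iterate of the third form belongs to a geodesic of type $-$, so there
are at most $r_-$ of them.

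(a) Only the third form occurs. Hence $v_i\le r_-$, and (\ref{eq:count})
gives $r\ge r_+\ge\kappa$.

(b) The second form does not occur, and every $c$ has at most one iterate of
the first form. Hence $v_i\le(r_-+r_0)+r_-$.

(c) Let $\alpha\in(0,1]$ be a lower bound for the average indices of the $c$
with $\ind(c)\equiv n\pmod 2$. By (\ref{eq:estimate}), a geodesic $c$ has
$\gamma_cp/\alpha_c+O(1)$ good iterates of index at most $p$. So the mean
value of $v_i$ over the integers $i\ge n$ with $i\equiv n\pmod2$ equals
$$
\sum_{\ind(c)\equiv n\ ({\rm mod}\ 2)}\frac{2\gamma_c}{\alpha_c}
\;\le\;\frac{2r_-+r_0}{\alpha}\,.
$$
Averaging (\ref{eq:count}) over these $i$ we obtain
$$
r\ge\kappa-\left(\frac1\alpha-1\right)(2r_-+r_0)
\ge\kappa-2r\left(\frac1\alpha-1\right).
$$
Thus $r\ge\kappa\,\alpha/(2-\alpha)$. For $\alpha=1$ this is the claim. \qed

\medskip
We have also proved the lower bounds in Remark~\ref{rem:intro}. It remains to
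check the equality statement in Remark~\ref{rem:intro}(b). If $r=\kappa$,
then $r_+\ge\kappa$ forces $r_-=r_0=0$. Conversely, if $r_-=r_0=0$, then
$v_n=\beta_n=0$, and Theorem~\ref{thm:inequality} gives $r=r_+=\kappa$.

\medskip\noindent
{\sc Proof of Corollary~\ref{cor:curvature}:}
In case (a) the Bonnet--Myers argument shows that every geodesic segment
longer than $\pi/\sqrt\delta$ carries a vector field which vanishes at the
endpoints and on which the index form is negative. Using disjoint segments of
$c^k$ we get $\alpha_c\ge L(c)\sqrt\delta/\pi\ge1$, where $L(c)$ is the
length. In case (b) we have $\alpha_c\ge(n-1)L(c)\sqrt\delta/\pi\ge1$ by
\cite[Lemma~1]{Ra2}. In both cases Theorem~\ref{thm:main}(c) applies. \qed

\section{Quotients of spheres}

{\sc Proof of Theorem~\ref{thm:quotient}:}
Write $M=\tilde M/\Gamma$, and let $\chi:\Gamma\to\{\pm1\}$ be the
orientation character. We may assume that $M$, and hence $\tilde M$, has
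finitely many prime closed geodesics. The finite group $\Gamma$ acts on the
rational homology of all pairs of sublevel sets in $\La\tilde M/S^1$. Passing
to $\chi$-isotypic parts is exact, so Morse theory applies to these parts.

We claim that $H_*(\La\tilde M/S^1,\La^0\tilde M/S^1;\q)$ is entirely
$\chi$-isotypic. This group is the rational $S^1$-equivariant homology of the
pair, and it can be computed naturally from the minimal model of $\tilde M$,
cf.\ \cite{VB}.

If $n$ is odd, every deck transformation has degree one by the Lefschetz
fixed point theorem. It acts trivially on the minimal model, and the claim
follows. If $n$ is even, the model has generators $x,y$ with $dy=x^2$. An
element $g\in\Gamma$ acts by $x\mapsto\chi(g)x$ and $y\mapsto y$. Let
$\bar x,\bar y$ be the additional generators of the loop space model, and let
$u$ generate $H^2(BS^1;\q)$. Modulo the equivariant cohomology of a point,
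that of $\La\tilde M$ is spanned by the classes $\bar x\bar y^k$, and that of
$\La^0\tilde M$ by the classes $xu^k$, $k\ge0$. The element $g$ multiplies
all of them by $\chi(g)$, so the claim follows from the exact sequence of the
pair. Hence the Betti numbers are again given by (\ref{eq:poincare}), with
$d=n$ and $m=1$.

Let $c$ be a prime closed geodesic on $M$, and let $c^k$ be contractible. The
lifts of $c^k$, with all choices of the initial point, form one orbit of
$\Gamma\times S^1$. Its isotropy group is cyclic of order $k$. The generator
acts on the negative space of $c^k$ with determinant
$(-1)^{\ind(c^k)-\ind(c)}$. So the $\chi$-isotypic critical group is
one-dimensional, in degree $\ind(c^k)$, if
$$
(-1)^{\ind(c^k)-\ind(c)}=\chi([c])\,,
$$
and it vanishes otherwise. We now call $c^k$ good if this equation holds.

Write $\hat c=c^o$. If $o$ is even, either all iterates of $\hat c$ are good
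or none is. If $o$ is odd, then $\chi([c])=1$, and either all iterates of
$\hat c$ are good or exactly the odd ones are. We discard those $\hat c$
which have no good iterate. For the others, $\hat c^{\,l}$ is good if and
only if $\ind(\hat c^{\,l})\equiv\ind(\hat c)\pmod2$. Their index sequences
satisfy (\ref{eq:bott}) and (\ref{eq:estimate}).

Together with the Morse relations and (\ref{eq:poincare}), these are the only
facts used in Sections~\ref{sec:critical}--\ref{sec:existence}. Hence there
are at least $\kappa(\tilde M)=2\lfloor(n+1)/2\rfloor$ geodesics $\hat c$.
\qed

\section{A formal example with six index sequences}
\label{sec:example}

We call a sequence {\em admissible} if it has the form
$k\mapsto\sum_{z^k=1}I(z)$ for a function $I$ as follows. It is a step
function on the unit circle with values in $\z^{\ge0}$ and $I(\bar z)=I(z)$.
It has at most $n-1$ jumps on the upper half circle, counted with their
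sizes, and none of them is at a root of unity. The index sequences of a bumpy
metric are admissible. We do not claim that the following example comes from
a metric.

\begin{pro}
Let $n=2h+1\ge7$. There are six admissible sequences, four of type $+$ and
two of type $-$, which satisfy the Morse relations (\ref{eq:morse}) of $S^n$.
They give equality in Theorem~\ref{thm:inequality} for every $j\ge n$.
\end{pro}
{\sc Proof.} The first sequence is $k(n-1)$. It belongs to the constant
function $I=n-1$.

Next choose irrational $\theta_1,\theta_2>0$ with
$1/\theta_1+1/\theta_2=2h$, and take the two sequences
$2\lfloor k\theta_i\rfloor+1$. For them $I(z)$ is the number of
$x\in(-\theta_i,\theta_i)$ with $e^{2\pi\sqrt{-1}\,x}=z$. For $l\ge1$ the
number of their terms below $2l$ is
$\lfloor l/\theta_1\rfloor+\lfloor l/\theta_2\rfloor=2hl-1$. So together they
take the value $1$ exactly $2h-1$ times, and every larger odd value $2h$
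times.

For the last three sequences choose rationally independent $b_1,b_2,b_3>0$
with sum $1$, and let $(e_1,e_2,e_3)=(1,1,-2)$. For $g\in\z$ and $t>0$ put
$$
\varphi_g(t)=\sum_{l=1}^3\left\lfloor b_lt+\frac{ge_l}{n}\right\rfloor .
$$
This function depends only on $g$ modulo $n$. Since $n$ is odd, there are
integers $g_i$ with $1+g_ie_i\equiv0\pmod n$. The function $\varphi_g$ jumps
exactly at the points $t=k/(nb_i)$ with $k\ge1$ and $g\equiv kg_i\pmod n$. By
rational independence each jump has size one. For $i=1,2,3$ we take the
sequence
$$
k\longmapsto 2\,\varphi_{kg_i}\!\left(\frac{k}{nb_i}\right)+2
=2\sum_{l=1}^3\lfloor k\theta_{il}\rfloor+2\,,\qquad
\theta_{il}:=\frac{b_l}{nb_i}+\frac{g_ie_l}{n}\,.
$$
Here $\theta_{ii}$ is an integer, the other two $\theta_{il}$ are irrational,
and the sum of all three is $a_i:=1/(nb_i)>0$. With $\theta=-\theta_{il}$ for
one $l\ne i$, the sequence equals
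$2(\lfloor k(\theta+a_i)\rfloor-\lfloor k\theta\rfloor)$. It is admissible:
$I(z)$ counts the preimages of $z$ in the interval $(\theta,\theta+a_i)$ and
in its negative.

For small $t>0$ we have $\varphi_0(t)=0$. For $g\not\equiv0$ and small $t$,
the values $\varphi_g(t)$ and $\varphi_{-g}(t)$ are $-1$ and $-2$ in some
order. So the three sequences together take the value $0$ exactly $h$ times,
the value $2$ exactly $2h$ times, and every larger even value $2h+1$ times.

Comparing with (\ref{eq:poincare}) we find
$$
v_i-\beta_i=\begin{cases}
h & i=0,\\
2h-1 & i=1,\\
2h+1 & i\text{ even},\ 4\le i\le n-1,\\
2h & \text{otherwise}.
\end{cases}
$$
The relations (\ref{eq:morse}) are solved by $q_0=h$, $q_1=h-1$ and
$$
q_{2l}=h+\min(l,h),\qquad q_{2l+1}=h-\min(l,h)\qquad(l\ge1).
$$
These numbers are non-negative. Finally
$|r_+-r_--\kappa|=n-1=v_j-\beta_j$ for all $j\ge n$. \qed

\end{document}
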